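\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\shHom}{\underline{\operatorname{RHom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spec}{\operatorname{Spec}}
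\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\newenvironment{pf}{\smallskip\noindent{\bf Proof.}\ }{\qed\smallskip}

\title[The product formula for singular schemes]{The product formula for derived
categories of singular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bondal, Larsen and Lunts defined a product $\bullet$ of DG categories and proved that it
takes the bounded derived categories of smooth projective varieties to the bounded derived
category of their product. We compute the $\bullet$-product for arbitrary separated schemes
of finite type over a regular base ring of finite dimension, and give a necessary and
sufficient condition for the product formula. Over any field the condition is that the
dimensions of Zariski tangent spaces add up. As an application we determine exactly when the
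bounded derived category of coherent sheaves is smooth over the base.
\end{abstract}

\maketitle

\section*{Introduction}

The starting point of this paper is the formula
$$I(X)\bullet I(Y)\simeq I(X\times Y)\eqno(*)$$
of Bondal, Larsen and Lunts [BLL, Theorem 5.5]. Here $X$ and $Y$ are smooth projective
varieties over a field, $I(X)$ is the standard DG enhancement of the bounded derived category
of coherent sheaves, and $\bullet$ is the operation of taking perfect modules over the tensor
product. Both applications in [BLL] rest on this formula. We ask what its left hand side is
for general schemes, and for which of them the formula is true.

Perfect complexes satisfy the analogue of $(*)$ over any base, whatever the singularities
[BoVdB], [To1], [BFN]. For coherent complexes the answer was known in the following cases.

1) The formula holds for schemes of finite type over a {\it perfect} field. See the work of
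Rouquier [Ro], Lunts [Lu], Preygel [Pr] and, in characteristic zero, Gaitsgory [Ga]. Over an
imperfect field it can fail already for $X=Y=\Spec L$, with $L$ a finite inseparable
extension.

2) For fibre products of {\it local complete intersections} over a smooth base in
characteristic zero, the left hand side is a subcategory of the right hand side, described by
singular supports [AG], [BNP].

We give the answer for arbitrary singularities, over any regular ring $R$ of finite Krull
dimension. Thus $R$ may be an imperfect field, the ring $\bbZ$, or the ring of functions on a
smooth affine variety. No flatness is assumed, there may be any number of factors, and one of
them may be any separated noetherian scheme.

Our main result, Theorem \ref{main}, is a numerical criterion for $(*)$. Over a field it
reads as follows.

\medskip

{\it Let $X$ and $Y$ be separated schemes of finite type over an arbitrary field. The DG
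categories $I(X)\bullet I(Y)$ and $I(X\times Y)$ are quasi-equivalent if and only if
$$\dim_{\kappa(z)}\fm_z/\fm_z^2=\dim_{\kappa(x)}\fm_x/\fm_x^2+\dim_{\kappa(y)}\fm_y/\fm_y^2$$
for every closed point $z\in X\times Y$ with images $x\in X$ and $y\in Y$.}

\medskip

Over a smooth complex affine variety the criterion says that $X$ and $Y$ are transversal on
Zariski tangent spaces. Over $\bbZ$ it says that no prime number lies in both $\fm_x^2$ and
$\fm_y^2$, for closed points $x$ and $y$.

We also compute the product when the criterion fails (Theorem \ref{image}). It is the full
subcategory of $I(X\times Y)$ on which certain operators of degree two are nilpotent. Over a
base which is smooth over a perfect field, such operators are supplied by the equations of the
diagonal of the base, as in [Pr] and [AG]. There is no such diagonal for $\bbZ$. We take the
operators from the rings $\kappa(x)\otimes_R\kappa(y)$ instead, which are always derived
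complete intersections.

As an application we find all $X$ for which $I(X)$ is smooth over $R$ (Theorem
\ref{smooth}). Lunts [Lu] proved smoothness over a perfect field, and Elagin, Lunts and
Schn\"urer [ELS] obtained further sufficient conditions, which involve separability. It turns
out that separability is not necessary. For example, $I(X)$ is smooth whenever $X$ is the
first infinitesimal neighbourhood of a closed subscheme in a smooth $R$-scheme, even if
$I(X_{red})$ is not.

Several ideas in the proofs are borrowed. The cohomology operators are those of Gulliksen
[Gu], in the form given in [AvBu]. Proposition \ref{glob} is a local-to-global principle of
the kind studied in [St]. Lemma \ref{split} is a DG version of Nagata's splitting of
$\fm/y\fm$ for $y\notin\fm^2$ [Na, \S 27]. The role of the latter condition for matrix
factorizations on singular schemes appears in [Hi]. Embedding dimensions of tensor products
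were studied, without reference to derived categories, in [BK].

\section{External products}

\subsection{Conventions}
Fix a regular noetherian ring $R$ of finite Krull dimension, hence of finite global dimension.
All schemes are separated noetherian $R$-schemes. Tensor products and operations on sheaves
are derived. Fibre products are taken over $R$ in the category of derived schemes. If $R$ is a
field they are the ordinary ones.

Throughout the paper $X_1,\dots,X_n$ are schemes, of which $X_1,\dots,X_{n-1}$ are of finite
type over $R$, and
$$Z=X_1\times\dots\times X_n.$$
The derived scheme $Z$ is noetherian and $\cO_Z$ has bounded cohomology. We write
$\Perf(Z)\subset D(Z)\subset D_{qc}(Z)$ for the categories of perfect complexes, of complexes
with bounded coherent cohomology, and of all quasi-coherent complexes. They carry their
standard $R$-linear DG enhancements, and that of $D(Z)$ is denoted by $I(Z)$. As in [BLL],
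$\cA_1\bullet\dots\bullet\cA_n$ is the DG category of perfect modules over
$\cA_1\otimes_R\dots\otimes_R\cA_n$. The epaisse (thick) envelope of a collection of objects
$E$ is denoted by $\langle E\rangle$.

Points and residue fields of a derived scheme are those of the underlying ordinary scheme. For
a derived local ring $C$ we write $\dim C$ and $\edim C=\dim\fm/\fm^2$ for the Krull dimension
and the embedding dimension of $H^0(C)$. A {\it $C$-module} is an object of the derived
category of DG modules over $C$. It has {\it finite length} if its total cohomology does. Such
a module is an iterated extension of shifts of the residue field. For a sequence $g$ in an
ordinary ring $P$ we denote by $K(g;P)$ the Koszul DG algebra.

We use the following standard facts. See [BFN, \S\S 3--4], and for supports [To2, \S 4] and
[Lur, \S 11.1].

\begin{thm}\label{known}
a) $D_{qc}(Z)$ is the derived category of DG modules over $\Perf(Z)$, and $R\Gamma(Z,\cdot)$
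commutes with filtered homotopy colimits.

b) An object of $D_{qc}(Z)$ supported on a closed subset $W$ is a filtered homotopy colimit of
perfect complexes supported on $W$.

c) The external product gives a quasi-equivalence
$$\Perf(X_1)\bullet\dots\bullet\Perf(X_n)\simeq\Perf(Z),$$
and $R\Gamma(Z,\boxtimes_iE_i)=\bigotimes_iR\Gamma(X_i,E_i)$ for $E_i\in D_{qc}(X_i)$.
\end{thm}

\subsection{The functor $\boxtimes$}
For $M_i\in D(X_i)$ the complex $\boxtimes_iM_i$ has coherent cohomology. It is bounded
because $R$ has finite global dimension. Denote by $\cT\subset D(Z)$ the epaisse envelope of
all these complexes. By Theorem \ref{known}c), $\cT$ contains $\Perf(Z)$ and is closed under
tensoring with perfect complexes.

The next lemma is well known over a field.

\begin{lemma}\label{ff}
The external product induces a fully faithful functor
$$\boxtimes:I(X_1)\bullet\dots\bullet I(X_n)\to I(Z),$$
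whose essential image on homotopy categories is $\cT$.
\end{lemma}

\begin{pf}
We claim that for $M_i,N_i\in D(X_i)$ the map
$$\boxtimes_i\shHom(M_i,N_i)\to\shHom(\boxtimes_iM_i,\boxtimes_iN_i)$$
is an isomorphism. We may assume that the $X_i$ are affine. The claim is clear if the $M_i$
are perfect. In general represent $M_i$ by a bounded above complex of finitely generated free
modules and discard the terms of degree $<-m$. Since the $N_i$ are bounded and $R$ has finite
global dimension, this changes the cohomology of both sides only in degrees $>m-m_0$, where
$m_0$ does not depend on $m$. The claim follows.

Taking global sections and using Theorem \ref{known}c), we see that
$\bigotimes_iI(X_i)\to I(Z)$ induces quasi-isomorphisms on complexes of morphisms. Since
$D(Z)$ is Karoubian, the lemma follows.
\end{pf}

\begin{remark}
The regularity of $R$ is needed even to define $\boxtimes$. If $x_1$ and $x_2$ lie over the
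same singular point of the base, then $\kappa(x_1)\otimes_R\kappa(x_2)$ is unbounded.
\end{remark}

\subsection{From stalks to complexes}

\begin{lemma}\label{lift}
Let $M,N\in D(Z)$ and $z\in Z$. Every morphism $M_z\to N_z$ is the stalk of a morphism
$M\to N\otimes E$, where $E$ is a perfect complex equipped with a map $\cO_Z\to E$ which is an
isomorphism near $z$.
\end{lemma}

\begin{pf}
The complex $\cH=\shHom(M,N)$ is quasi-coherent and has stalk $\RHom(M_z,N_z)$. So the given
morphism extends to an open neighbourhood $j:U\hookrightarrow Z$ of $z$. Apply Theorem
\ref{known}b) to the fibre of $\cO_Z\to j_*\cO_U$. It shows that $j_*\cO_U$ is a filtered
homotopy colimit of perfect complexes $E_\alpha$, with compatible maps $\cO_Z\to E_\alpha$
which are isomorphisms on $U$. Hence
$$\Hom(M|_U,N|_U)=H^0(Z,\cH\otimes j_*\cO_U)=\varinjlim\Hom(M,N\otimes E_\alpha),$$
and the lemma follows.
\end{pf}

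\begin{prop}\label{glob}
Let $\cN\subset D(Z)$ be a full triangulated subcategory closed under tensoring with perfect
complexes. Assume that for every $M\in\cN$ and every generic point $z$ of $\Supp M$ the stalk
$M_z$ lies in the epaisse envelope of the stalks of objects of $\cT$. Then $\cN\subset\cT$.
\end{prop}

\begin{pf}
We use noetherian induction on the support of $M\in\cN$. Suppose $M\neq0$ and let $z$ be a
generic point of $\Supp M$. By Lemma \ref{lift} the stalks at $z$ of objects of $\cT$ are
closed under taking cones. So $M_z$ is a direct summand of $T_z$ for some $T\in\cT$. Applying
the lemma twice we get morphisms
$$M\to T\otimes E\to M\otimes E'$$
whose composition $\alpha$ is an isomorphism at $z$. The cone of $\alpha$ lies in $\cN$, and
its support is a proper closed subset of $\Supp M$. By induction this cone lies in $\cT$. Thus
in the quotient $D(Z)/\cT$ the morphism $\alpha$ is both invertible and zero. Hence $M\in\cT$.
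\end{pf}

\section{Computation of the product}

\subsection{Nilpotent modules}
Fix a point $z\in Z$ with images $x_i\in X_i$ and $s\in\Spec R$. Put
$$A_i=\cO_{X_i,x_i},\qquad\kappa_i=\kappa(x_i),\qquad\ell=\kappa(z),$$
$$C=\cO_{Z,z}=(A_1\otimes_R\dots\otimes_RA_n)_z,\qquad
F=(\kappa_1\otimes_R\dots\otimes_R\kappa_n)_z.$$
We have homomorphisms of derived local rings $C\to F\to\ell$. Restriction of scalars gives a
ring homomorphism $\Ext^*_F(\ell,\ell)\to\Ext^*_C(\ell,\ell)$. So $\Ext^*_F(\ell,\ell)$ acts
by composition on $\Ext^*_C(M,\ell)$ for every $C$-module $M$.

\begin{defn}
A $C$-module $M$ is {\it nilpotent} if for every $\chi\in\Ext^2_F(\ell,\ell)$ and every
$\phi\in\Ext^*_C(M,\ell)$ we have $\chi^a\phi=0$ for some $a$. It is {\it uniformly nilpotent}
if one value of $a$ works for all $\chi$ and $\phi$.
\end{defn}

The long exact sequences show that each of these properties defines an epaisse subcategory.
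The goal of this section is the following theorem.

\begin{thm}\label{image}
The functor $\boxtimes$ identifies $I(X_1)\bullet\dots\bullet I(X_n)$ with the full
subcategory of $I(Z)$ consisting of the complexes all of whose stalks are nilpotent.
\end{thm}

One inclusion is immediate.

\begin{lemma}\label{box}
For any $M_i\in D_{qc}(X_i)$ the space $\Ext^*_C((\boxtimes_iM_i)_z,\ell)$ is annihilated by
$\Ext^2_F(\ell,\ell)$. In particular the $C$-module $F$ and the stalks of all objects of $\cT$
are uniformly nilpotent.
\end{lemma}

\begin{pf}
Put $M=(\boxtimes_iM_i)_z$. Each $(M_i)_{x_i}\otimes_{A_i}\kappa_i$ is a direct sum of shifts
of the field $\kappa_i$. Hence $M\otimes_CF$ is a direct sum of shifts of $F$. A morphism out
of such an $F$-module is determined by its effect on cohomology, and any morphism
$\ell\to\ell[2]$ is zero on cohomology. It remains to note that
$\Ext^*_C(M,\ell)=\Ext^*_F(M\otimes_CF,\ell)$.
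\end{pf}

\subsection{Cohomology operators}

\begin{lemma}\label{oper}
There are natural transformations $\chi_1,\dots,\chi_m:\mathrm{Id}\to[2]$ of the category of
$F$-modules, commuting with shifts, with the following property. If $N$ has finite length and
all $\chi_j$ are nilpotent on $N$, then $N$ is a perfect $F$-module.
\end{lemma}

\begin{pf}
For $i<n$ the field $\kappa_i$ is the quotient of a localized polynomial ring over $R$ by a
regular sequence. Hence $F\simeq K(f_1,\dots,f_m;S)$, where $S$ is a localized polynomial ring
over $\kappa_n$.

Put $K_j=K(f_j;S)$, with exterior generator $e_j$. The kernel of the multiplication
$K_j\otimes_SK_j\to K_j$ is generated by the cycle $e_j\otimes1-1\otimes e_j$, and is
isomorphic to $K_j[1]$ as a bimodule. Tensoring with the other $K_{j'}$ we get exact triangles
of $F$-bimodules
$$F[1]\to B_j\to F\stackrel{\chi_j}{\longrightarrow}F[2],$$
with $B_1\otimes_F\dots\otimes_FB_m\simeq F\otimes_SF$.

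Suppose $\chi_j^a=0$ on $N$. Then $N$ is a direct summand of the fibre of $\chi_j^a$, so
$N\in\langle B_j\otimes_FN\rangle$ by the octahedral axiom. If this holds for all $j$, then
$$N\in\langle B_1\otimes_FN\rangle\subset\langle B_1\otimes_FB_2\otimes_FN\rangle
\subset\dots\subset\langle F\otimes_SN\rangle.$$
Since $S$ is regular, $N$ is perfect over $S$, and so $F\otimes_SN$ is perfect over $F$.
\end{pf}

From now on $\langle F\rangle$ is the epaisse envelope of $F$ in the category of $C$-modules.

\begin{lemma}\label{factor}
Let $M$ be a nilpotent $C$-module. For every morphism $\phi:M[q]\to\ell$ there are a module
$T\in\langle F\rangle$ of finite length and a morphism $T\to\ell$ through which $\phi$
factors. If $M$ is uniformly nilpotent, one morphism $T\to\ell$ works for all $q$ and $\phi$.
\end{lemma}

\begin{pf}
By induction on the length, the $\chi_j$ act locally nilpotently on $\Ext^*_C(M,N)$ for every
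$F$-module $N$ of finite length. Put $N_0=\ell$, and suppose that $\phi$ has been lifted to
$\phi_{j-1}:M[q]\to N_{j-1}$. Choose $a_j$ with $\chi_j^{a_j}\phi_{j-1}=0$ and form the exact
triangle of $F$-modules
$$N_j\to N_{j-1}\stackrel{\chi_j^{a_j}}{\longrightarrow}N_{j-1}[2a_j].$$
Then $\phi_{j-1}$ lifts to $\phi_j:M[q]\to N_j$. The long exact sequence for
$\Ext^*_F(N_j,\cdot)$ shows that $\chi_j^{2a_j}=0$ on $N_j$. The operators
$\chi_1,\dots,\chi_{j-1}$, being nilpotent on $N_{j-1}$, are nilpotent on $N_j$ too. By Lemma
\ref{oper} the module $T=N_m$ is perfect over $F$.

In the uniform case the $\chi_j$ act nilpotently on each $\Ext^*_C(M,N)$, so the $a_j$ can be
chosen independently of $\phi$.
\end{pf}

\begin{prop}\label{local}
A $C$-module of finite length is nilpotent if and only if it lies in $\langle F\rangle$.
\end{prop}

\begin{pf}
Objects of $\langle F\rangle$ are nilpotent by Lemma \ref{box}. For the converse it suffices
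to apply the following claim to the identity morphism.

\medskip

\noindent{\it Claim.} If $M$ is nilpotent and $N$ is a $C$-module of finite length, then every
morphism $\phi:M\to N$ factors through an object of $\langle F\rangle$.

\medskip

For shifts of $\ell$ this is Lemma \ref{factor}. So let $N'\to N\to N''$ be an exact triangle,
and assume the claim for $N'$ and $N''$. The composition $M\to N''$ factors through a morphism
$M\to T''$ with $T''\in\langle F\rangle$. The fibre $M'$ of $M\to T''$ is nilpotent. The
composition $M'\to M\to N$ factors through $N'$, hence through a morphism $M'\to T'$ with
$T'\in\langle F\rangle$.

Let $T$ be the homotopy pushout of $M\leftarrow M'\to T'$. The morphisms $M\to N$ and
$T'\to N$ agree on $M'$, so $\phi$ factors through $T$. There is an exact triangle
$T'\to T\to T''$, and therefore $T\in\langle F\rangle$.
\end{pf}

We can now prove Theorem \ref{image}. Let $\cN\subset D(Z)$ consist of the complexes with
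nilpotent stalks. By Lemma \ref{box} we have $\cT\subset\cN$. The subcategory $\cN$ is
triangulated and closed under tensoring with perfect complexes. Let $M\in\cN$ and let $z$ be a
generic point of $\Supp M$. Then $M_z$ has finite length, so $M_z\in\langle F\rangle$ by
Proposition \ref{local}. But $F$ is the stalk of $\boxtimes_i\cO_{V_i}\in\cT$, where $V_i$ is
the closure of $x_i$ with its reduced structure. Proposition \ref{glob} gives $\cN=\cT$.
Together with Lemma \ref{ff} this proves the theorem.

\section{The product formula}

\subsection{The criterion}
We keep the notation of Section 2.

\begin{defn}
The {\it excess} at a point $z\in Z$ is the integer
$$\eps(z)=\edim C-\sum_i\edim A_i+(n-1)\dim R_s-\dim F.$$
\end{defn}

We will see that $\eps(z)\geq0$. If $R$ is a field, all $X_i$ are of finite type and $z$ is
closed, then the last two terms vanish. Our main result is the following theorem.

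\begin{thm}\label{main}
The following conditions are equivalent:

a) the functor
$\boxtimes:I(X_1)\bullet\dots\bullet I(X_n)\to I(X_1\times\dots\times X_n)$ is a
quasi-equivalence;

b) $\eps(z)=0$ for all $z\in Z$.

\noindent If $Z$ is an ordinary scheme (for example, if $R$ is a field), they are also
equivalent to:

c) the DG categories $I(X_1)\bullet\dots\bullet I(X_n)$ and $I(X_1\times\dots\times X_n)$ are
quasi-equivalent.

\noindent If $R$ is finitely generated over a field or over $\bbZ$, and all $X_i$ are of
finite type, then it suffices to check b) at closed points.
\end{thm}

We first prove a lemma on Koszul complexes, and then the local form of the theorem.

\subsection{A splitting lemma}

\begin{lemma}\label{split}
Let $P$ be a noetherian local ring with residue field $\ell$. Let $g$ and $y=(y_1,\dots,y_d)$
be sequences in its maximal ideal, and put $B=K(g;P)$, $K=K(g,y;P)$. Assume that the $y_j$ are
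linearly independent in $\fm/\fm^2$, where $\fm$ is the maximal ideal of $H^0(B)=P/(g)$. Then
$\ell$ is a direct summand of the $K$-module $K\otimes_B\ell$.
\end{lemma}

\begin{pf}
Suppose first that $d=1$, so that $K=B\oplus Be$ and the differential takes $e$ to $y$. Choose
an ideal $J$ with $\fm^2\subset J\subset\fm$ such that $\fm/J$ is one-dimensional and spanned
by $y$. Put $N=H^0(B)/J$. Then $yNe$ is a DG submodule of the DG $K$-module $N\oplus Ne$. The
quotient is
$$W=\bigl(N/yN\stackrel{y}{\longrightarrow}N\bigr),$$
placed in degrees $-1$ and $0$. Its differential is injective and has cokernel $\ell$. So the
composition of the natural surjections of DG $K$-modules
$$W\to\ell\oplus\ell e=K\otimes_B\ell\to\ell$$
is a quasi-isomorphism. This proves the case $d=1$.

In general put $B'=K(g,y_1;P)$. The elements $y_2,\dots,y_d$ satisfy the hypothesis with
respect to $B'$. By induction $\ell$ is a direct summand of $K\otimes_{B'}\ell$, which is a
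direct summand of $K\otimes_{B'}(B'\otimes_B\ell)=K\otimes_B\ell$.
\end{pf}

\subsection{Minimal presentations}\label{pres}
For $i<n$ choose a surjection $P_i\to A_i$, where $P_i$ is a local ring of an affine space
over $R$. Assume that $A_n$ is also a quotient of a regular local $R$-algebra $P_n$. This is
the case if $X_n$ is of finite type. It is also the case if $A_n$ is complete: by [AFH,
Theorem 1.1] the map $R_s\to A_n$ is then a composition of a flat local homomorphism with
regular closed fibre and a surjection.

Choose a sequence $g_i$ in the kernel of $P_i\to A_i$ which gives a basis of the image of this
kernel in $\fm_{P_i}/\fm_{P_i}^2$. Then $Q_i=P_i/(g_i)$ is a regular local ring of dimension
$\edim A_i$, and the kernel of $Q_i\to A_i$ lies in $\fm_{Q_i}^2$. Put $g=(g_1,\dots,g_n)$ and
$$P=(P_1\otimes_R\dots\otimes_RP_n)_z,\qquad
Q=(Q_1\otimes_R\dots\otimes_RQ_n)_z\simeq K(g;P).$$
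The ring $P$ is a localized polynomial ring over $P_n$, hence an ordinary regular local ring.
We have homomorphisms $P\to Q\to C\to F$.

\begin{lemma}\label{excess}
Let $c$ be the length of the sequence $g$, and let $r$ be its rank in $\fm_P/\fm_P^2$. Then
$\eps(z)=c-r$. In particular $\eps(z)=0$ if and only if $Q$ is an ordinary regular local ring.
\end{lemma}

\begin{pf}
The closed fibre of the flat map $P_n\to P$ is a localization of
$\bar P_1\otimes\dots\otimes\bar P_{n-1}\otimes\kappa_n$, where $\bar P_i=P_i/\fm_sP_i$ and the
products are over the field $\kappa(s)$. Regular systems of parameters of the $\bar P_i$ form
together a regular sequence in this fibre, with quotient $H^0(F)$. Since
$\dim\bar P_i=\dim P_i-\dim R_s$, we get
$$\dim P=\sum_i\dim P_i-(n-1)\dim R_s+\dim F.$$
The kernel of $H^0(Q)\to H^0(C)$ lies in the square of the maximal ideal, so
$\edim C=\edim Q=\dim P-r$. Finally, $c=\sum_i(\dim P_i-\edim A_i)$. These three equalities
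give $\eps(z)=c-r$.

For the last assertion recall that $g$ is a regular sequence with regular quotient if and only
if it is linearly independent in $\fm_P/\fm_P^2$.
\end{pf}

In the next proposition we make no assumption on $A_n$.

\begin{prop}\label{point}
For $z\in Z$ the following conditions are equivalent:

a) $\eps(z)=0$;

b) $\ell\in\langle F\rangle$;

c) the $C$-module $\ell$ is nilpotent.
\end{prop}

\begin{pf}
Conditions b) and c) are equivalent by Proposition \ref{local}. Replace $X_n$ by the spectrum
of the completion of $A_n$. This does not change $F$, and replaces $C$ by a flat local
$C$-algebra $C'$ with $C'\otimes_C\ell=\ell$. So it changes neither $\eps(z)$ nor the
homomorphism $\Ext^*_F(\ell,\ell)\to\Ext^*_C(\ell,\ell)$. We may therefore use the
presentations chosen above.

a)$\Rightarrow$b). By Lemma \ref{excess} the ring $Q$ is regular. So $\ell$ is a perfect
$Q$-module, and hence $F\otimes_Q\ell\in\langle F\rangle$. We show that $\ell$ is a direct
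summand of this $C$-module.

The algebra $K_i=A_i\otimes_{Q_i}\kappa_i$ is the Koszul algebra of $A_i$ on a {\it minimal}
set of generators of its maximal ideal. By Lemma \ref{split}, $\kappa_i$ is a direct summand
of the $K_i$-module
$$K_i\otimes_{A_i}\kappa_i=\kappa_i\otimes_{Q_i}\kappa_i.$$
Extending scalars, we find that $\ell$ is a direct summand of $\kappa_i\otimes_{Q_i}\ell$ as a
module over $A_i\otimes_{Q_i}\ell$. Base change along $Q\to\ell$ gives compatible isomorphisms
$$C\otimes_Q\ell\simeq\bigotimes_i(A_i\otimes_{Q_i}\ell),\qquad
F\otimes_Q\ell\simeq\bigotimes_i(\kappa_i\otimes_{Q_i}\ell),$$
where the outer products are over $\ell$. The tensor product of the $n$ splittings exhibits
$\ell$ as a direct summand of $F\otimes_Q\ell$ over $C\otimes_Q\ell$, and therefore over $C$.

b)$\Rightarrow$a). Each $\kappa_i$ is perfect over the regular ring $Q_i$, so $F$ is perfect
over $Q$. By b), $\ell$ is perfect over $Q$ as well. Let $y$ be a sequence in $P$ which
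minimally generates the maximal ideal of $H^0(Q)$, and put $K=K(g,y;P)$. By Lemma \ref{split},
$\ell$ is a direct summand of $K\otimes_Q\ell$. Hence $\ell$ is perfect over $K$.

The sequence $(g,y)$ generates $\fm_P$ and has length $c+\dim P-r=\dim P+\eps(z)$. An
invertible $P$-linear substitution turns it into a regular system of parameters followed by
$\eps(z)$ zeros. So $K$ is quasi-isomorphic to the exterior algebra over $\ell$ on $\eps(z)$
generators of degree $-1$. The $\Ext$-algebra of its residue field is a polynomial ring in
$\eps(z)$ variables. Since $\ell$ is perfect, this algebra is finite dimensional. Thus
$\eps(z)=0$.
\end{pf}

\subsection{Proof of Theorem \ref{main}}
Assume b). By Proposition \ref{point}, at every point $z$ all modules of finite length lie in
$\langle F\rangle$. So Proposition \ref{glob} applies to $\cN=D(Z)$, and a) follows.
Conversely, assume a). Then the structure sheaf of the closure of any point $z$ lies in $\cT$.
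Its stalk $\ell$ is nilpotent by Lemma \ref{box}, and Proposition \ref{point} gives
$\eps(z)=0$.

\medskip

Clearly a) implies c). To prove the converse, call an object $M$ of a triangulated category
{\it finite} if for every object $N$ we have $\Hom(M,N[q])=0$ for $q\gg0$. A complex
$M\in D(Z)$ is perfect if and only if $\Ext^q_C(M_z,\ell)=0$ for $q\gg0$ at every closed point
$z$. So the finite objects of $D(Z)$ are the perfect complexes.

The same is true in $\cT$. Indeed, let $M$ be finite in $\cT$ and let $z$ be closed. By Lemmas
\ref{box} and \ref{factor} there is a module $T\in\langle F\rangle$ of finite length such that
$\Ext^*_C(M_z,T)$ surjects onto $\Ext^*_C(M_z,\ell)$. Regard $T$ as a complex on $Z$ supported
at $z$. It lies in $\cT$ by Theorem \ref{image}. Hence $\Ext^q_C(M_z,T)=0$ for $q\gg0$, and so
$M$ is perfect.

Thus a quasi-equivalence as in c) gives an equivalence $\Phi:\cT\to D(Z)$ and restricts to a
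quasi-equivalence of the DG category $\Perf(Z)$ with itself. By Theorem \ref{known}a) the
latter induces an autoequivalence $\Psi$ of $D_{qc}(Z)$. A complex $M$ corresponds to the DG
module $\RHom(\cdot,M)$ over $\Perf(Z)$, so $\Psi(M)\simeq\Phi(M)$ for $M\in\cT$. Now we use a
result of Neeman [Ne]: for a separated noetherian scheme $Z$, the subcategory $D(Z)$ is the
intrinsically defined subcategory $D_{qc}(Z)^b_c$, and so is preserved by every exact
autoequivalence of $D_{qc}(Z)$. We get $\Psi(\cT)=D(Z)=\Psi(D(Z))$. Therefore $\cT=D(Z)$,
which is a).

\medskip

It remains to prove the assertion about closed points. Assume that $\eps$ vanishes at all
closed points, and let $z\in Z$. Embed a neighbourhood of $x_i$ in $\bbA^{N_i}_R$ with ideal
sheaf $\cJ_i$, and choose $g_i$ as in \ref{pres}. Let $V_i$ be the closure of $x_i$, with
ideal sheaf $\cJ_{V_i}$. By our assumption on $R$, regular loci are open. So on some
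neighbourhood $U_i$ of $x_i$ the sequence $g_i$ is regular, its zero scheme is regular, and
$$(g_i)\subset\cJ_i\subset(g_i)+\cJ_{V_i}^2.$$
This means that the same $g_i$ may be used in \ref{pres} at every point of $U_i\cap V_i$.

The scheme underlying $Z$ is Jacobson, so $z$ specializes to a closed point $z'$ whose images
lie in the sets $U_i\cap V_i$. By Lemma \ref{excess} the ring $Q$ at $z'$ is an ordinary
regular ring. The ring $Q$ at $z$ is a localization of it. Hence $\eps(z)=0$, again by Lemma
\ref{excess}. This proves the theorem.

\section{An application: smoothness of $I(X)$}

Recall that a DG category $\cA$ is {\it smooth} over $R$ if its diagonal bimodule is a perfect
module over $\cA\otimes_R\cA^{op}$. Let $X$ be of finite type over $R$. For a point $x\in X$
over $s\in\Spec R$ denote by $\Omega(x)$ the ordinary fibre of $\Omega^1_{X/R}$ at $x$, and
put
$$\delta(x)=\dim\Omega(x)-\edim\cO_{X,x}+\dim R_s-\trdeg_{\kappa(s)}\kappa(x).$$

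\begin{thm}\label{smooth}
For a scheme $X$ of finite type over $R$ the following conditions are equivalent:

a) $I(X)$ is smooth over $R$;

b) $\delta(x)=0$ for all $x\in X$;

c) $\boxtimes:I(X)\bullet I(Y)\to I(X\times Y)$ is a quasi-equivalence for every separated
noetherian $R$-scheme $Y$;

d) the same holds for $Y=X$.
\end{thm}

\begin{pf}
a)$\Rightarrow$b). Put $\cA=I(X)$, $\ell=\kappa(x)$, $Z=X\times\Spec\ell$, and let $z\in Z$ be
the tautological $\ell$-rational point. Then $\edim C=\dim\Omega(x)$ and
$\dim F=\trdeg_{\kappa(s)}\ell$. So $\eps(z)=\delta(x)$.

The skyscraper sheaf $\ell_z$ defines a DG module
$$h(M)=\RHom_Z(M\boxtimes\ell,\ell_z)$$
over $\cA\otimes_R\ell$. By a) the diagonal bimodule lies in the epaisse envelope of the
bimodules $\cA(M',\cdot)\otimes_R\cA(\cdot,M)$. Tensoring with $h$ over $\cA$, we find that
$h$ lies in the epaisse envelope of the modules $\cA(\cdot,M)\otimes_RV$, where $V=h(M')$ is a
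complex of $\ell$-vector spaces.

Restrict these modules to $\Perf(X)\otimes_R\ell$. By Theorem \ref{known} the derived category
of this DG category is $D_{qc}(Z)$, and our modules become $\ell_z$ and $M\boxtimes V$. Lemma
\ref{box} now shows that the $C$-module $\ell$ is nilpotent. By Proposition \ref{point} we
have $\eps(z)=0$.

b)$\Rightarrow$c). Let $z\in X\times Y$ lie over $x\in X$. To compute $\eps(z)$ we may
complete the local ring of $Y$ and use the notation of \ref{pres}. Let $P_1$ be a local ring
of $\bbA^N_R$ and let $c_1$ be the length of $g_1$. Then
$$\edim\cO_{X,x}=\dim R_s+N-\trdeg_{\kappa(s)}\kappa(x)-c_1.$$
The ideal of $X$ lies between $(g_1)$ and $(g_1)+\fm_{P_1}^2$. So $\dim\Omega(x)=N-r_1$, where
$r_1$ is the rank of the Jacobian matrix of $g_1$ at $x$. Thus $\delta(x)=c_1-r_1$. By b) and
the Jacobian criterion, $Q_1$ is a localization of a smooth $R$-algebra. Then $Q$ is a
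localization of a smooth algebra over the regular ring $Q_2$, so it is regular. Now apply
Lemma \ref{excess} and Theorem \ref{main}.

The implication c)$\Rightarrow$d) is trivial.

d)$\Rightarrow$a). Here we follow [Lu]. Let $f:X\to\Spec R$ be the structure map. The complex
$\omega=f^!R$ is dualizing, so ${\bf D}=\shHom(\cdot,\omega)$ is a quasi-equivalence
$I(X)^{op}\to I(X)$. For the diagonal $\Delta:X\to X\times X$, adjunction gives
quasi-isomorphisms of bimodules
$$\RHom(M\boxtimes{\bf D}N,\Delta_*\omega)\simeq\RHom(M\otimes{\bf D}N,\omega)
\simeq\RHom(M,N).$$
By d) the object $\Delta_*\omega\in D(X\times X)$ lies in the epaisse envelope of external
products. So by Lemma \ref{ff} the left hand side is a perfect bimodule.
\end{pf}

\begin{cor}\label{field}
Let $X$ be a scheme of finite type over an arbitrary field $k$. The following conditions are
equivalent:

a) $I(X)$ is smooth over $k$;

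b) $\dim\fm_x/\fm_x^2=\dim\Omega(x)$ for all closed points $x\in X$;

c) $D(X_{\bar k})$ is the epaisse envelope of the pullbacks of objects of $D(X)$.
\end{cor}

\begin{pf}
Theorem \ref{smooth} with $Y=\Spec\bar k$ shows that a) implies c). Let $x\in X$ be closed.
For a point $z\in X\times\Spec\bar k$ over $x$ we have $\eps(z)=\delta(x)$. So c) implies b)
by Theorem \ref{main}. Finally assume b). The proof of b)$\Rightarrow$c) in Theorem
\ref{smooth} shows that $\eps$ vanishes at the closed points of $X\times X$. Then Theorems
\ref{main} and \ref{smooth} give a).
\end{pf}

\begin{cor}
Let $W$ be a smooth $R$-scheme of finite type and let $\cJ\subset\cO_W$ be any ideal. Let
$X\subset W$ be defined by $\cJ^m$ with $m\geq2$. Then $I(X)$ is smooth over $R$, and the
product formula holds for $X$ and every $Y$.
\end{cor}

\begin{pf}
For $x\in X$ we have $\cJ^m_x\subset\fm_{W,x}^2$. So $\delta(x)$ is the same for $X$ and for
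$W$, and for $W$ it is zero.
\end{pf}

\section{Examples}

\begin{example}
Over a perfect field, $\fm_x/\fm_x^2=\Omega(x)$ at every closed point. We recover the known
product formula and smoothness theorem over such fields, and in particular the theorem of
[BLL].
\end{example}

\begin{example}
Let $k$ have characteristic $p>0$, let $a\in k\setminus k^p$, and put $u=t^p-a$. For
$X=\Spec k[t]/(u^m)$ the space $\Omega(x)$ is one-dimensional. So $I(X)$ is smooth over $k$
exactly when $m\geq2$, although the residue field is always inseparable.

There are integral examples too. Let $p$ be odd, and let $X$ be the plane curve $y^2=u^3$. It
is smooth away from the point $u=y=0$, where both $\fm_x/\fm_x^2$ and $\Omega(x)$ have
dimension two. So $I(X)$ is smooth, and $(*)$ holds for every $Y$. On the normalization $X'$,
given by $w^2=u$, these dimensions are one and two. So $I(X')$ is not smooth, and
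$I(X')\bullet I(X')$ is not quasi-equivalent to $I(X'\times X')$.
\end{example}

\begin{example}
Let $R$ be $\bbZ$ or a smooth algebra over a perfect field, and let $X$, $Y$ be of finite type
over $R$. At a closed point $z\in X\times Y$ the residue field extensions are finite and
separable. So the cotangent space at $z$ is the pushout of
$$(\fm_x/\fm_x^2)\otimes\ell\longleftarrow(\fm_s/\fm_s^2)\otimes\ell
\longrightarrow(\fm_y/\fm_y^2)\otimes\ell,$$
and $\eps(z)$ is the dimension of the intersection of the kernels of these two maps. Thus
$\boxtimes$ is a quasi-equivalence if and only if, at every closed point, the images of the
Zariski tangent spaces of $X$ and $Y$ span the tangent space of the base. The singularities of
$X$ and $Y$ play no other role.

For $R=\bbZ$ this says that there are no prime number $p$ and closed points $x\in X$, $y\in Y$
with $p\in\fm_x^2$ and $p\in\fm_y^2$. Taking $Y=X$ we see that $I(X)$ is smooth over $\bbZ$ if
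and only if $p\notin\fm_x^2$ for all primes $p$ and all closed points $x$. For instance,
$I(\Spec\bbZ/p^2)$ is smooth over $\bbZ$, while $I(\Spec\bbZ/p)$ is not.
\end{example}

\end{document}
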